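\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\geqf}{\geq_{\textsc{fosd}}}
\newcommand{\leqf}{\leq_{\textsc{fosd}}}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Adjusted Quantiles without Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chambers and Miller characterize the maximal adjusted quantiles by join separability, translation equivariance, and lower semicontinuity. We remove the continuity axiom: the first two axioms hold if and only if the statistic is a supremum of upper quantiles, reduced by a nondecreasing handicap that need not be continuous from either side. We then remove translation equivariance as well. Every join separable statistic is a maximum of monotone transforms of quantiles taken along ultrafilters. Ordinary quantiles suffice for the statistics of Baire class one, which we characterize, but not for those of class two. We also classify the Borel measurable statistics that preserve both joins and meets, and give dual and ordinal results.
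\end{abstract}

\section{Introduction}

A statistic assigns a number to each distribution function (CDF) on the real line. It is \emph{join separable} if the least upper bound of two CDFs under first order stochastic dominance receives the larger of their two numbers. \citet{cm} show that a statistic is join separable, translation equivariant, and lower semicontinuous exactly when it is a \emph{maximal adjusted quantile}: one subtracts a handicap from each lower quantile and takes the supremum. We ask what remains of this theorem when the second and third axioms are taken away.

Their application to tax brackets shows why the continuity axiom matters. Suppose that a bracket begins at the median income, that half of the population earns at most \$40,000, and that the other half earns at least \$50,000. The authority must choose between the lower and the upper median. Both rules are join separable and translation equivariant, but only the first is lower semicontinuous. The axiom also forbids starting the bracket at the larger of the median and the lowest income plus \$30,000. Translation equivariance is restrictive too. An investor who scores a portfolio by its probability of meeting a fixed target uses a join separable statistic that does not commute with shifts.

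Our first result describes all statistics that are join separable and translation equivariant. They correspond one to one with nondecreasing handicaps applied to \emph{upper} quantiles. The statistics of Chambers and Miller are those with a right-continuous handicap, and each of the others is the maximum of one of theirs and countably many adjusted upper quantiles.

It is then natural to hope that join separability alone makes a statistic a supremum of monotone transforms of quantiles. This is false, and we determine how it fails. The statement is true, with no further hypothesis, if quantiles may be taken along ultrafilters. It is true with ordinary quantiles if the statistic is of Baire class one, that is, a pointwise limit of continuous statistics. This class contains all lower and all upper semicontinuous statistics, and we give a necessary and sufficient condition on the transforms for a statistic to belong to it. In Baire class two there are counterexamples. For statistics that preserve meets as well as joins, Borel measurability is enough to force an elementary form.

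\subsection{Related literature}

Join separability goes back to \citet{kreps}, and its form for comonotonic random variables to \citet{cgr}. In finance the maximal adjusted quantiles are the benchmark-loss measures of \citet{bbm}. According to \citet{cmww}, the first version of \citet{mww} also characterizes them using translation equivariance and lower semicontinuity.

Two later papers dispense with translation equivariance. \citet{cmww} consider statistics on compactly supported CDFs that are lower semicontinuous and distinguish point masses. They show that the join separable ones have the form $\sup_x\psi(x,F(x))$. \citet{kz} obtain related representations for general orders, assuming that sublevel sets are countably upward directed. The upper median satisfies neither set of hypotheses. Theorem~\ref{thm:ultra} below assumes only join separability. Theorem~\ref{thm:baire} weakens lower semicontinuity to Baire class one, allows unbounded supports, and does not ask that point masses be distinguished.

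\citet{cmww} also show that adding meet separability to their axioms gives increasing transforms of the $\Lambda$-quantiles of \citet{fmp}; see \citet{bp} and \citet{bl} for more on that class. Theorem~\ref{thm:borel} treats the two separability axioms under measurability alone.

The formula in Theorem~\ref{thm:main} is a logarithmic form of the integral of \citet{shilkret}. \citet[Theorem 6]{radul} characterizes that integral on the continuous functions on a compact space by comonotonic maxitivity, translation equivariance, and a normalization, with no continuity axiom. For bounded distributions, the formula in Theorem~\ref{thm:main} is a law-invariant counterpart of his result. The theorem adds unbounded distributions, the exact set of handicaps, and a benchmark representation. Our Lemma~\ref{lem:decisive} is the familiar prime ideal argument for distributive lattices \citep{stone,kaplansky}. Our use of Baire category is in the spirit of \citet{klw}, and Theorem~\ref{thm:borel} rests on the fact, due to \citet{sierpinski}, that a free ultrafilter on the integers is not measurable.

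\section{Preliminaries}

Let $\F$ be the set of CDFs on $\R$. With the topology of weak convergence it is a Polish space. We write $F\geqf G$ if $F(x)\le G(x)$ for every $x$. The \textbf{join} $F\vee G$ for this order is the pointwise minimum, and the \textbf{meet} $F\wedge G$ is the pointwise maximum. The shift $F+b$ is the CDF $x\mapsto F(x-b)$, and $\delta_x$ is the point mass at $x$. A \textbf{statistic} is a map $\rho:\F\to\R$.

The lower and upper quantiles are
\[
\rho_\alpha(F)=\inf\{x:F(x)\ge\alpha\}\quad(0<\alpha\le1),\qquad
\rho^+_\alpha(F)=\inf\{x:F(x)>\alpha\}\quad(0\le\alpha\le1).
\]
Thus $\rho_0^+$ and $\rho_1$ are the endpoints of the support, which may be infinite, and $\rho_1^+=\infty$. Put $q_F(\beta)=\rho_\beta(F)$ for $\beta\in(0,1)$. We use the following standard facts freely.

\begin{enumerate}
\item The map $F\mapsto q_F$ is a bijection onto the nondecreasing, left-continuous real functions on $(0,1)$. It turns dominance, joins, meets, and shifts into the pointwise order, maxima, minima, and the addition of constants.
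\item $\rho^+_\alpha(F)=\lim_{\beta\downarrow\alpha}q_F(\beta)$ for $\alpha<1$, and $\rho_\alpha(F)=\lim_{\beta\uparrow\alpha}q_F(\beta)=\lim_{\beta\uparrow\alpha}\rho^+_\beta(F)$ for $\alpha>0$.
\item $q_F(\beta)>x$ if and only if $F(x)<\beta$, and $\rho_\alpha^+(F)\ge x$ if and only if $F(x-)\le\alpha$.
\item $F_n\to F$ if and only if $q_{F_n}\to q_F$ at every continuity point of $q_F$, and if and only if this happens outside some countable set. Hence joins and meets are continuous, and dominance is a closed relation.
\end{enumerate}

The \textbf{elementary functionals} are the lower quantiles, the upper quantiles, and the exceedance probabilities $F\mapsto1-F(x)$ and $F\mapsto 1-F(x-)$. Each carries joins to maxima and meets to minima. Lower quantiles and $1-F(x)$ are lower semicontinuous, while upper quantiles and $1-F(x-)$ are upper semicontinuous.

\section{Ranking distribution functions without continuity}

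We begin with the three axioms of Chambers and Miller.

\begin{description}
\item[Join separability:] $\rho(F\vee G)=\max\{\rho(F),\rho(G)\}$ for all $F,G\in\F$.
\item[Translation equivariance:] $\rho(F+b)=\rho(F)+b$ for all $F\in\F$ and $b\in\R$.
\item[Lower semicontinuity:] The set $\{F:\rho(F)\le t\}$ is closed for every $t\in\R$.
\end{description}

Let $\Phi$ be the set of nondecreasing, right-continuous functions $\phi:\R\to[0,1)$ that vanish somewhere and satisfy $0<\sup\phi<1$. Let $\HH$ be the set of nondecreasing functions $h:[0,1)\to\R\cup\{\infty\}$ that are finite at some $\alpha>0$ and infinite at some $\alpha<1$. For $h\in\HH$, define
\[
\rho^h(F)=\sup_{0\le\alpha<1}\bigl(\rho^+_\alpha(F)-h(\alpha)\bigr).
\]

\begin{theorem}\label{thm:main}
The following conditions on a statistic $\rho$ are equivalent.
\begin{enumerate}
\item $\rho$ is join separable and translation equivariant.
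\item There are $\phi\in\Phi$ and a set $S\subseteq\R$, bounded below, such that for all $F$,
\[
\rho(F)=\inf\{t:F(x+t)\ge\phi(x)\text{ for all }x,\text{ with strict inequality for }x\in S\}.
\]
\item $\rho=\rho^h$ for some $h\in\HH$.
\end{enumerate}
The formulas in (2) and (3) always define statistics. The handicap is unique, and is given by
\begin{equation}\label{eq:h}
h(\alpha)=\sup\{\rho^+_\alpha(G):\rho(G)\le0\}.
\end{equation}
\end{theorem}

All proofs are in the appendix. The benchmark representation of Chambers and Miller is the case $S=\varnothing$. The next corollary recovers their quantile representation and isolates the role of their third axiom.\footnote{Their handicaps $c$ should be understood to be bounded below and not identically infinite, since otherwise $\rho^c$ is not real-valued. The handicaps obtained here have both properties.}

\begin{corollary}\label{cor:lsc}
Let $h\in\HH$. Put $c(\beta)=h(\beta-)$ and $\rho^c(F)=\sup_{0<\beta<1}(\rho_\beta(F)-c(\beta))$, and let $J$ be the countable set $\{\alpha\in[0,1):h(\alpha)<h(\alpha+)\}$. Then
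\[
\rho^h(F)=\max\Bigl\{\rho^c(F),\ \sup_{\alpha\in J}\bigl(\rho^+_\alpha(F)-h(\alpha)\bigr)\Bigr\}.
\]
The statistic $\rho^h$ is lower semicontinuous if and only if $J=\varnothing$. In every case, $\rho^h(F)=\rho^c(F)$ when $F$ is strictly increasing on $\R$.
\end{corollary}

Continuity can also be removed from their characterization of quantiles. Call $\rho$ \textbf{affine equivariant} if, for $a>0$ and $b\in\R$, it assigns the value $a\rho(F)+b$ to the CDF with quantile function $aq_F+b$.

\begin{corollary}\label{cor:affine}
A statistic is join separable and affine equivariant if and only if it is $\rho_\alpha$ or $\rho^+_\alpha$ for some $\alpha\in(0,1)$.
\end{corollary}

\section{Join separability alone}

We now drop translation equivariance. The following example shows that a join separable statistic can depend on more than individual quantiles.

\begin{example}\label{ex:germ}
Let $I$ be the set of $F$ for which there is $\eta>0$ with $q_F(\beta)\le\beta$ on $(\frac12,\frac12+\eta)$. Define $\rho(F)=\rho^+_{1/2}(F)$ for $F\in I$, and $\rho(F)=\rho^+_{1/2}(F)+1$ otherwise. The set $\{\rho\le t\}$ equals $\{\rho^+_{1/2}\le t\}$ if $t<\frac12$, equals $I$ if $\frac12\le t<\frac32$, and equals $\{\rho^+_{1/2}\le t-1\}$ if $t\ge\frac32$. Each of these sets contains $F\vee G$ exactly when it contains both $F$ and $G$, so $\rho$ is join separable. It is also strictly increasing under shifts.

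Let $q_F(\beta)=2\beta-\frac12$, so that $\rho(F)=\frac32$. For $\gamma\in(\frac12,1)$, let $q_{G_\gamma}(\beta)$ equal $\beta$ on $(\frac12,\gamma]$ and $q_F(\beta)$ elsewhere, so that $\rho(G_\gamma)=\frac12$. Any given elementary functional takes the same value at $F$ and $G_\gamma$ once $\gamma$ is close to $\frac12$. Hence $\rho$ is not of the form $\sup_i f_i\circ\theta_i$, for any elementary functionals $\theta_i$ and any functions $f_i$: such a formula would give $\rho(F)\le\frac12$.
\end{example}

This statistic looks at levels infinitesimally above $\frac12$, and ultrafilters give a meaning to such levels. For an ultrafilter $\U$ on $(0,1)$, compare functions $f,g:(0,1)\to\R$ by declaring $f$ at least as large as $g$ when $\{\beta:f(\beta)\ge g(\beta)\}\in\U$. The equivalence classes form a linearly ordered set $\R_\U$. The \textbf{$\U$-quantile} $\rho_\U(F)\in\R_\U$ is the class of $q_F$. When $\U$ is principal, this is an ordinary lower quantile.

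\begin{theorem}\label{thm:ultra}
A statistic $\rho$ is join separable if and only if there are nondecreasing functions $\psi_\U:\R_\U\to[-\infty,\infty]$, one for each ultrafilter on $(0,1)$, such that
\[
\rho(F)=\sup_\U\psi_\U(\rho_\U(F))\quad\text{for all }F.
\]
They can be chosen so that the supremum is always attained.
\end{theorem}

The substantive question is when ordinary quantiles suffice. Let
\[
Z=\bigl([0,1]\times[-\infty,\infty)\bigr)\cup\{(1,\infty)\},
\]
with the topology inherited from $[0,1]\times[-\infty,\infty]$. For a statistic $\rho$ and $(\alpha,x)\in Z$, define
\[
\psi_\rho(\alpha,x)=\inf\{\rho(G):\rho_\alpha^+(G)\ge x\},\qquad
\rho^\circ(F)=\sup_{0\le\alpha\le1}\psi_\rho(\alpha,\rho^+_\alpha(F)).
\]
The function $\psi_\rho$ is nondecreasing in $x$ and nonincreasing in $\alpha$, and $\rho^\circ\le\rho$.

A statistic is of \textbf{Baire class one} if it is a pointwise limit of a sequence of continuous statistics, and of \textbf{class two} if it is a pointwise limit of a sequence of class one statistics. Call $\psi:Z\to[-\infty,\infty)$ \textbf{tame} if $\arctan\psi$ is a uniform limit of functions $\max\{\ell,u\}$, where $\ell$ and $u$ are bounded, $\ell$ is lower semicontinuous, and $u$ is upper semicontinuous.

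\begin{theorem}\label{thm:baire}
The following conditions on a statistic $\rho$ are equivalent.
\begin{enumerate}
\item $\rho$ is join separable and of Baire class one.
\item There is a tame $\psi$, nondecreasing in its second argument, such that
\[
\rho(F)=\sup_{0\le\alpha\le1}\psi(\alpha,\rho^+_\alpha(F))\quad\text{for all }F.
\]
\end{enumerate}
When they hold, one may take $\psi=\psi_\rho$.
\end{theorem}

Class one is the largest Baire class for which a representation by ordinary quantiles is guaranteed. Indeed, the set $I$ in Example~\ref{ex:germ} is a countable union of closed sets, so that statistic is of class two.

The proof that (1) implies $\rho=\rho^\circ$ applies unchanged to statistics defined only on compactly supported CDFs, which is the setting of \citet{cmww}. By fact 3 of the preliminaries, the representation can be written as
\[
\rho(F)=\sup_{x\in\R}\psi_\rho(F(x-),x).
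\]
If $\rho$ is lower semicontinuous, then $\rho(F)=\sup_{\epsilon>0}\rho(F-\epsilon)\le\sup_x\psi_\rho(F(x),x)\le\rho(F)$, and we recover their formula. In general the left limit is needed. The indicator of $\{F:F(0-)\le\frac12\}$ is join separable and upper semicontinuous. It is not a supremum of functions of single values $F(x)$, because each value $\delta_0(x)$ is shared by some $\delta_y$ with $y<0$.

Even with no regularity at all, ordinary quantiles come close.

\begin{proposition}\label{prop:shift}
Let $\rho$ be join separable and let $F\in\F$. Suppose that $F$ has compact support, or that $\rho(G-b)\to-\infty$ as $b\to\infty$ for every $G\in\F$. Then
\[
\rho(F-\epsilon)\le\rho^\circ(F)\le\rho(F)\quad\text{for all }\epsilon>0.
\]
In particular, $\rho(F+b)=\rho^\circ(F+b)$ for all but countably many $b$.
\end{proposition}

Some condition on tails is needed here. The indicator of $\{F:\int_0^\infty x\,dF=\infty\}$ is join separable and unaffected by shifts, and for it $\rho^\circ$ is identically zero.

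\section{The dual result and both separability axioms}

The mirror image of join separability is the following.

\begin{description}
\item[Meet separability:] $\rho(F\wedge G)=\min\{\rho(F),\rho(G)\}$ for all $F,G\in\F$.
\end{description}

Reflection, used as in \citet{cm}, gives each result above a dual. We record the dual of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:dual}
A statistic $\rho$ is meet separable and translation equivariant if and only if
\[
\rho(F)=\inf_{0<\alpha\le1}\bigl(\rho_\alpha(F)-d(\alpha)\bigr)\quad\text{for all }F,
\]
where $d:(0,1]\to\R\cup\{-\infty\}$ is nondecreasing, finite at some $\alpha<1$, and infinite at some $\alpha>0$. The function $d$ is unique.
\end{corollary}

When both separability axioms hold, no measurable statistic behaves like Example~\ref{ex:germ}. A \textbf{threshold set} is a set $\{F:\theta(F)>r\}$ or $\{F:\theta(F)\ge r\}$, where $\theta$ is an elementary functional and $r\in[-\infty,\infty]$.

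\begin{theorem}\label{thm:borel}
A statistic $\rho$ is join separable, meet separable, and Borel measurable if and only if $\{F:\rho(F)>t\}$ is a threshold set for every $t\in\R$. There are statistics that satisfy both separability axioms and are not Borel measurable.
\end{theorem}

A measurable statistic of this kind therefore has the form $\rho(F)=\sup\{t:F\in T_t\}$ for a decreasing family of threshold sets $T_t$. The $\Lambda$-quantiles, with $\Lambda$ nonincreasing, arise from the tests $T_t=\{F:F(t)<\Lambda(t)\}$.

\section{Ordinal comparisons}

Finally, let $\succeq$ be a binary relation on $\F$, and consider the following axioms.

\begin{description}
\item[Weak order:] The relation is transitive and complete.
\item[Ordinal join separability:] $F\succeq G$ implies $F\vee G\sim F$.
\item[Ordinal translation invariance:] For each $b\in\R$, if $F\succeq G$, then $F+b\succeq G+b$.
\item[Bracketing:] For every $F$ there are $x,y\in\R$ with $\delta_x\succ F\succ\delta_y$.
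\end{description}

\begin{theorem}\label{thm:ordinal}
If $\succeq$ satisfies these four axioms, there is $h\in\HH$ such that $\rho^h(F)>\rho^h(G)$ implies $F\succ G$. If some real-valued function represents $\succeq$, then $\rho^h$ does. Conversely, the relation represented by any $\rho^h$ satisfies the four axioms.
\end{theorem}

The ordinal theorem of Chambers and Miller, stated for meets, assumes semicontinuity and one half of bracketing. From these it derives the other half and the existence of a utility function. Theorem~\ref{thm:ordinal} assumes only those consequences. The existence of a utility function cannot be omitted. If $\U$ contains every interval $(\frac12,\frac12+\eta)$, then ranking by $\U$-quantiles satisfies the four axioms, yet breaks ties between CDFs with the same upper median.

\section{Conclusion}

Join separability and translation equivariance already make a statistic a supremum of adjusted quantiles. Lower semicontinuity only selects the value of the handicap at its jumps. Without translation equivariance, a representation by ordinary quantiles holds throughout Baire class one and can fail in class two. The representation that holds for all join separable statistics is necessarily less explicit, and we make no claim of uniqueness for it.

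\section*{Appendix}

Join separability implies monotonicity: if $F\geqf G$, then $\rho(F)=\rho(F\vee G)\ge\rho(G)$.

Every ultrafilter $\U$ on $(0,1)$ converges to a point $a\in[0,1]$, its \emph{location}. It is principal at $a$, or of \emph{right type} (it contains $(a,a+\eta)$ for all small $\eta>0$), or of \emph{left type} (it contains $(a-\eta,a)$ for all small $\eta>0$). The limit of $q_F$ along $\U$ is $\rho_a^+(F)$ for right type, and $\rho_a(F)$ otherwise.

\begin{lemma}\label{lem:decisive}
Let $\rho$ be join separable and $F\in\F$. There is an ultrafilter $\U$ such that $\rho_\U(G)\ge\rho_\U(F)$ implies $\rho(G)\ge\rho(F)$. We call it \emph{decisive} for $F$.
\end{lemma}

\begin{proof}
For each $G$ with $\rho(G)<\rho(F)$, the set $W_G=\{\beta:q_G(\beta)<q_F(\beta)\}$ is nonempty, by monotonicity. If $G'$ is another such CDF, then so is $G\vee G'$, and $W_G\cap W_{G'}=W_{G\vee G'}$. These sets thus have the finite intersection property. Any ultrafilter containing all of them is decisive.
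\end{proof}

We prove Proposition~\ref{prop:shift} first, since Theorem~\ref{thm:main} uses it.

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
The hypothesis is unaffected by shifting $F$, so it suffices to show that $\rho(F)\le\rho^\circ(F+\epsilon)$. Let $\U$ be decisive for $F$, and let $x$ be the limit of $q_F$ along $\U$.

We claim that $x$ is finite. This is clear for compact support, so assume the other hypothesis. If $x=-\infty$, then $\rho_\U(\delta_{-b})\ge\rho_\U(F)$ for every $b$. Hence $\rho(\delta_0-b)\ge\rho(F)$ for every $b$, a contradiction. If $x=\infty$, then $\U$ is located at $1$. Let $q_G(\beta)=q_F(\beta)+1/(1-\beta)$. Then $\rho_\U(G-b)\ge\rho_\U(F)$ for every $b$, which is again a contradiction.

The set $W=\{\beta:|q_F(\beta)-x|<\epsilon/2\}$ belongs to $\U$. Let $\alpha=\inf W$. Left-continuity gives $\alpha\notin W$, so $W\subseteq(\alpha,1)$ and $\rho^+_\alpha(F)\ge x-\epsilon/2$. If $\rho_\alpha^+(G)\ge\rho^+_\alpha(F+\epsilon)$, then $q_G\ge x+\epsilon/2>q_F$ on $W$, and so $\rho(G)\ge\rho(F)$. Thus $\psi_\rho(\alpha,\rho^+_\alpha(F+\epsilon))\ge\rho(F)$, as required.

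The last assertion follows because the nondecreasing function $b\mapsto\rho(F+b)$ has at most countably many discontinuities.
\end{proof}

For $y\le x$, let $T(\alpha,y,x)$ be the CDF with mass $\alpha$ at $y$ and mass $1-\alpha$ at $x$. Its upper quantile is $y$ at levels below $\alpha$, and $x$ at levels in $[\alpha,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Part 1: (3) implies (1), and uniqueness.} Let $h\in\HH$, with $a>0$, $h(a)<\infty$, and $h(b)=\infty$. Then
\[
\rho_a^+(F)-h(a)\le\rho^h(F)\le\rho^+_b(F)-h(0),
\]
so $\rho^h$ is real-valued. It inherits both axioms from the upper quantiles.

If $\rho^h(G)\le0$, then $\rho^+_\alpha(G)\le h(\alpha)$. For real $x<h(\alpha)$, the CDF $G=T(\alpha,\min\{x,h(0)\},x)$ satisfies $\rho^h(G)\le0$ and $\rho^+_\alpha(G)=x$. This proves \eqref{eq:h}.

\textbf{Part 2: (1) implies (3).} Call $G$ \emph{acceptable} if $\rho(G)\le0$, and define $h$ by \eqref{eq:h}. It is nondecreasing. With $m=-\rho(\delta_0)$, the point mass $\delta_m$ is acceptable, so $h\ge m$. Since $F-\rho(F)$ is acceptable, $\rho^h(F)\le\rho(F)$.

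Let $\alpha<1$ and $x\in\R$. If $G$ is acceptable and $z=\rho^+_\alpha(G)$ is finite, then the shift $G+(x-z)$ shows that $\psi_\rho(\alpha,x)\le x-z$. Hence $\psi_\rho(\alpha,x)\le x-h(\alpha)$. When $\alpha=1$ or $x=-\infty$, we have $\psi_\rho(\alpha,x)=\inf\rho=-\infty$. Therefore $\rho^\circ\le\rho^h$. Proposition~\ref{prop:shift} gives $\rho(F)-\epsilon\le\rho^\circ(F)$ for all $\epsilon>0$, so $\rho=\rho^h$.

If $h$ were infinite on $(0,1)$, then $\rho(F)$ would be $-\infty$ for $F$ with support unbounded below. If $h$ were finite everywhere, then $q_F(\beta)=h(\beta-)+1/(1-\beta)$ would define a CDF with $\rho(F)\ge1/(1-\alpha)$ for all $\alpha<1$. So $h\in\HH$.

\textbf{Part 3: (1) implies (2).} Keep $h$ and $m$ from Part 2, and choose $a$ and $b$ as in Part 1. Let
\[
\phi(x)=\inf\{G(x):G\text{ is acceptable}\},
\]
and let $S$ be the set of $x$ at which the infimum is not attained. As an infimum of CDFs, $\phi$ is nondecreasing and upper semicontinuous, hence right-continuous. The CDF $\delta_m$ shows that $\phi=0$ on $(-\infty,m)$ and that $S\subseteq[m,\infty)$. For $x>h(a)$, every acceptable $G$ has $G(x)>a$, so $\phi(x)\ge a$. For every $x$, some acceptable $G$ has $\rho^+_b(G)>x$, so $\phi(x)\le b$. Thus $\phi\in\Phi$.

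Let $B$ be the set of $F$ with $F\ge\phi$ everywhere and $F>\phi$ on $S$. Then $F\in B$ exactly when, for each $x$, some acceptable $G$ has $G(x)\le F(x)$. In particular, acceptable CDFs lie in $B$. If $\rho(F)>0$, choose $\alpha$ and $x$ with $h(\alpha)<x<\rho^+_\alpha(F)$. Any $G$ with $G(x)\le F(x)$ has $G(x)\le\alpha$, hence $\rho_\alpha^+(G)\ge x>h(\alpha)$, and is not acceptable. So $F\notin B$. Thus $B$ is the set of acceptable CDFs, and $\rho(F)=\min\{t:F-t\in B\}$. This is (2).

\textbf{Part 4: (2) implies (1).} Given $\phi$ and $S$, let $A(F)$ be the set of $t$ appearing in (2). It contains every number larger than any of its members. Choose $m$ such that $\phi=0$ on $(-\infty,m)$ and $S\subseteq[m,\infty)$. Then $t\in A(F)$ whenever $F(m+t)>\sup\phi$, so $A(F)$ is nonempty. It is bounded below because $\phi$ is positive somewhere. Finally, $A(F\vee G)=A(F)\cap A(G)$ and $A(F+b)=A(F)+b$. Taking infima gives the two axioms.
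\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lsc}]
For $\beta\in(0,1)$ we have $\rho_\beta(F)-c(\beta)=\lim_{\alpha\uparrow\beta}(\rho^+_\alpha(F)-h(\alpha))$, so $\rho^c\le\rho^h$. For $\alpha\notin J$ we have $\rho^+_\alpha(F)-h(\alpha)=\lim_{\beta\downarrow\alpha}(\rho_\beta(F)-c(\beta))\le\rho^c(F)$. The formula follows.

If $J=\varnothing$, then $\rho^h=\rho^c$ is a supremum of lower semicontinuous functions. If $\alpha\in J$, choose $x$ with $h(\alpha)<x<h(\alpha+)$. Then $\rho^h(T(\beta,h(0),x))\le0$ for all $\beta>\alpha$. As $\beta\downarrow\alpha$, these CDFs converge to $T(\alpha,h(0),x)$, at which $\rho^h\ge x-h(\alpha)>0$. So lower semicontinuity fails.

If $F$ is strictly increasing, then $\rho_0^+(F)=-\infty$ and $\rho^+_\alpha(F)=\rho_\alpha(F)$ on $(0,1)$. Since $c\le h$ there, $\rho^h(F)\le\rho^c(F)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
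Quantiles satisfy both axioms. Conversely, the axioms give $\rho=\rho^h$, and the set $\{\rho\le0\}$ is invariant under positive scaling. By \eqref{eq:h}, $h$ takes only the values $0$ and $\infty$. As $h\in\HH$, its zero set is $[0,\alpha)$ or $[0,\alpha]$ with $0<\alpha<1$. These cases give $\rho_\alpha$ and $\rho^+_\alpha$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ultra}]
Since $\U$ is an ultrafilter, $\rho_\U(F\vee G)=\max\{\rho_\U(F),\rho_\U(G)\}$. Nondecreasing transforms and suprema preserve this identity, so the formula implies join separability.

Conversely, define $\psi_\U(\xi)=\inf\{\rho(G):\rho_\U(G)\ge\xi\}$. This function is nondecreasing, and $\psi_\U(\rho_\U(F))\le\rho(F)$. Equality holds when $\U$ is decisive for $F$.
\end{proof}

We use the following facts about real functions on a Polish space \citep[Section 24]{kechris}. Baire class one contains the semicontinuous functions and is closed under finite maxima and uniform limits. By Baire's theorem, the restriction of a class one function to any nonempty closed set $C$ has a point of continuity. In particular, for such a function $\rho$ and for $t<t'$,
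\begin{equation}\label{eq:baire}
C\cap\{\rho<t\}\text{ and }C\cap\{\rho\ge t'\}\text{ are not both dense in }C.
\end{equation}
Also, $\rho$ is of class one if and only if $\arctan\rho$ is.

\begin{proof}[Proof of Theorem~\ref{thm:baire}]
Write $K(F)=\{(\alpha,x)\in Z:x\le\rho^+_\alpha(F)\}$.

\textbf{Part 1: (1) implies $\rho=\rho^\circ$.} Suppose instead that $\rho^\circ(F)<t<\rho(F)$. For each $\alpha\in[0,1)$ there is $G_\alpha$ with $\rho(G_\alpha)<t$ and $\rho^+_\alpha(G_\alpha)\ge\rho^+_\alpha(F)$. Replacing it by $G_\alpha\wedge F$, we may assume that $G_\alpha\leqf F$. Let $\U$ be decisive for $F$, with location $a$. Put $G=G_a$ if $a<1$, and $G=G_0$ if $a=1$. The set
\[
C=\{H:G\leqf H\leqf F\}
\]
is nonempty and closed. Fix $H\in C$. We approximate $H$ within $C$ in two ways.

\textbf{Step One.} Enumerate the rationals in $(0,1)$ as $\alpha_1,\alpha_2,\dots$, and let
\[
H_n=G\vee\bigl(H\wedge(G_{\alpha_1}\vee\dots\vee G_{\alpha_n})\bigr).
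\]
Then $H_n\in C$ and $\rho(H_n)<t$. For each $\beta$,
\[
\sup_i q_{G_{\alpha_i}}(\beta)\ge\sup_{\alpha_i<\beta}\rho^+_{\alpha_i}(F)=q_F(\beta)\ge q_H(\beta).
\]
Hence $q_{H_n}\to q_H$ pointwise, and $H_n\to H$.

\textbf{Step Two.} Define $H_n'\in C$ by
\[
q_{H'_n}(\beta)=
\begin{cases}
q_H(\beta)&\text{if }\beta\le a-1/n,\\
\max\bigl\{q_H(\beta),\,q_F(\min\{\beta,a+1/n\})\bigr\}&\text{if }\beta>a-1/n.
\end{cases}
\]
This function equals $q_F$ on $(a-1/n,a+1/n)\cap(0,1)$, a member of $\U$. So $\rho(H'_n)\ge\rho(F)$. For $\beta<a$, it eventually equals $q_H(\beta)$. For $\beta>a$, we have
\[
q_F(a+1/n)\to\rho^+_a(F)\le\rho^+_a(G)\le q_H(\beta).
\]
Hence $q_{H'_n}(\beta)\to q_H(\beta)$ for all $\beta\neq a$, and $H_n'\to H$.

The two steps contradict \eqref{eq:baire} with $t'=\rho(F)$.

\textbf{Part 2: (1) implies that $\psi_\rho$ is tame.} Replacing $\rho$ by $\arctan\rho$, it suffices to assume that $\rho$ is bounded and to approximate $\psi=\psi_\rho$ itself. Let $L_t=\{z\in Z:\psi(z)<t\}$. This is the union of the sets $K(G)$ with $\rho(G)<t$.

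\textbf{Step One.} We show that, for $t<t'$, with closures taken in $Z$,
\begin{equation}\label{eq:sep}
L_t\cap\cl\bigl((\cl L_t)\setminus L_{t'}\bigr)=\varnothing.
\end{equation}
Suppose that $p\in L_t$ is the limit of points $p_n\in(\cl L_t)\setminus L_{t'}$. Let $I=\{\rho<t\}$, and choose $G\in I$ with $p\in K(G)$. For $z=(\gamma,y)\in Z$, let $G^z$ have quantile function $q_G$ on $(0,\gamma]\cap(0,1)$ and $\max\{q_G,y\}$ on $(\gamma,1)$. The map $z\mapsto G^z$ is continuous, $z\in K(G^z)$, and $G^p=G$.

If $z\in K(H)$, then $G^z\leqf G\vee H$. Hence $G^z\in I$ for $z\in L_t$, and by continuity $G^{p_n}\in\cl I$. Moreover, $G^{p_n}\to G$ and $\rho(G^{p_n})\ge\psi(p_n)\ge t'$.

Since joins are continuous, $\cl I$ is closed under joins. Consider the nonempty closed set $C=\{H\in\cl I:H\geqf G\}$, and let $H\in C$. If $H_n\in I$ converge to $H$, then $H_n\vee G\in C\cap I$ also converge to $H$. The CDFs $H\vee G^{p_n}$ lie in $C\cap\{\rho\ge t'\}$ and converge to $H$ as well. This contradicts \eqref{eq:baire}, proving \eqref{eq:sep}.

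\textbf{Step Two.} Given $\epsilon>0$, let $t_k=\inf\rho+k\epsilon$, and choose $N$ with $t_N>\sup\rho$. For $0\le k\le N$, let $D_k=\cl((\cl L_{t_k})\setminus L_{t_{k+1}})$, and define
\[
\ell(z)=\max\bigl(\{t_0\}\cup\{t_k:z\notin\cl L_{t_k}\}\bigr),\qquad
u(z)=\max\bigl(\{t_0\}\cup\{t_k:z\in D_k\}\bigr).
\]
Then $\ell$ is lower semicontinuous and $u$ is upper semicontinuous. Clearly $\ell\le\psi$, and $u\le\psi$ by \eqref{eq:sep}. If $\psi(z)\ge t_{k+1}$, then either $z\notin\cl L_{t_k}$ or $z\in D_k$. Therefore $\psi-2\epsilon\le\max\{\ell,u\}\le\psi$.

\textbf{Part 3: (2) implies (1).} Each term of the supremum carries joins to maxima, so $\rho$ is join separable. Since $\rho(F)=\sup_{K(F)}\psi$, tameness makes $\arctan\rho$ a uniform limit of functions
\[
F\mapsto\max\Bigl\{\sup_{K(F)}\ell,\ \sup_{K(F)}u\Bigr\}.
\]
It suffices to show that the first inner supremum is lower semicontinuous in $F$ and that the second is upper semicontinuous. Let $F_n\to F$.

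Take $(\alpha,x)\in K(F)$. If $\alpha=1$, this point lies in every $K(F_n)$. Otherwise let $\beta>\alpha$ be a continuity point of $q_F$. The points $(\beta,\min\{x,q_{F_n}(\beta)\})\in K(F_n)$ converge to $(\beta,x)$, so $\liminf_n\sup_{K(F_n)}\ell\ge\ell(\beta,x)$. Letting $\beta\downarrow\alpha$ gives $\liminf_n\sup_{K(F_n)}\ell\ge\ell(\alpha,x)$. This proves the first assertion.

Next, let $(\alpha_n,x_n)\in K(F_n)$ converge along a subsequence to a point $(\alpha,x)$ of the compact space $[0,1]\times[-\infty,\infty]$. If $\alpha=1$, the limit lies in $K(F)$. Otherwise, for each continuity point $\beta>\alpha$ of $q_F$, eventually $x_n\le q_{F_n}(\beta)$, so $x\le q_F(\beta)$. Letting $\beta\downarrow\alpha$ again gives $(\alpha,x)\in K(F)$. Applying this to points at which $u$ is within $1/n$ of $\sup_{K(F_n)}u$ proves the second assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
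Let $\tau F$ be the CDF of $-X$ when $X$ has CDF $F$. The involution $\tau$ exchanges joins and meets, reverses shifts, and satisfies $\rho^+_\alpha(\tau F)=-\rho_{1-\alpha}(F)$. Thus $\rho$ satisfies the two axioms if and only if $F\mapsto-\rho(\tau F)$ satisfies condition (1) of Theorem~\ref{thm:main}. Set $d(\alpha)=-h(1-\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
A threshold set is Borel. It contains $F\vee G$ exactly when it contains one of $F$ and $G$, and it contains $F\wedge G$ exactly when it contains both. This proves the ``if'' direction.

For the converse, fix $t$, let $A=\{\rho>t\}$, and let $B$ be its complement. Since $\varnothing$ and $\F$ are threshold sets, we may assume that $A$ and $B$ are nonempty.

\textbf{Step One: separation.} For $F\in A$ and $G\in B$, the set $\{q_F>q_G\}$ is nonempty by monotonicity. The set $A$ is closed under meets, $B$ is closed under joins, and
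\[
\{q_{F\wedge F'}>q_{G\vee G'}\}\subseteq\{q_F>q_G\}\cap\{q_{F'}>q_{G'}\}.
\]
So some ultrafilter $\U$ contains all of these sets, which means that
\begin{equation}\label{eq:AB}
\rho_\U(F)>\rho_\U(G)\quad\text{for all }F\in A,\ G\in B.
\end{equation}
Let $a$ be the location of $\U$, and let $\theta(H)$ be the limit of $q_H$ along $\U$. Then $\theta$ is $\rho_a$ or $\rho^+_a$, and $\theta(F)\ge\theta(G)$ for all $F\in A$ and $G\in B$. If this inequality is always strict, then $A$ is $\{\theta>r\}$ or $\{\theta\ge r\}$ with $r=\inf_A\theta$, and we are done. This covers principal $\U$.

Otherwise there are $F^*\in A$ and $G^*\in B$ with $\theta(F^*)=\theta(G^*)=x$, where $x$ may be infinite. Then $\{\theta>x\}\subseteq A$ and $\{\theta<x\}\subseteq B$. Call a CDF $H$ with $\theta(H)=x$ \emph{flat} if $q_H=x$ on a member of $\U$, and \emph{steep} otherwise. For right type, steep means that $q_H>x$ on $(a,1)$. For left type, it means that $q_H<x$ on $(0,a)$.

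\textbf{Step Two: $A$ and $B$ do not both contain a steep CDF.} Suppose that $F\in A$ and $G\in B$ are steep. For right type, choose $a_n$ strictly decreasing to $a$ with $q_F(a_{n+1})\le q_G(a_n)$. This is possible because $q_F(\beta)\to x<q_G(a_n)$ as $\beta\downarrow a$. For left type, choose in the same way $a_n$ strictly increasing to $a$ with $q_F(a_n)\le q_G(a_{n+1})$. Let $I_n=(l_n,r_n]$ be the interval with endpoints $a_n$ and $a_{n+1}$. In both cases,
\begin{equation}\label{eq:gap}
q_F(r_n)\le q_G(l_m)\quad\text{if $I_n$ lies to the left of $I_m$ and }|n-m|\ge2.
\end{equation}
The union of the $I_n$ belongs to $\U$. Let $N$ be the set of even indices or the set of odd indices, chosen so that $\bigcup_{n\in N}I_n\in\U$. For $E\subseteq N$, put
\[
q_E(\beta)=\sup\bigl(\{q_G(\beta)\}\cup\{q_F(r_n):n\in E,\ l_n<\beta\}\bigr).
\]
This function is nondecreasing and left-continuous.

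For fixed $\beta$, only finitely many $n$ satisfy both $l_n<\beta$ and $q_F(r_n)>q_G(\beta)$. Indeed, suppose that $l_n<\beta$ for infinitely many $n$. For right type, $\beta>a$ and $q_F(r_n)\to x<q_G(\beta)$. For left type, $\beta\ge a$ and $q_F(r_n)<x\le q_G(\beta)$. Consequently $q_E$ is the quantile function of a CDF $H_E$, and $E\mapsto H_E$ is continuous on $\{0,1\}^N$.

Let $m\in N$. If $m\in E$, then $q_E\ge q_F$ on $I_m$. If $m\notin E$, then $q_E=q_G$ on $I_m$, by \eqref{eq:gap}. By \eqref{eq:AB}, therefore,
\[
H_E\in A\quad\Longleftrightarrow\quad\bigcup_{n\in E}I_n\in\U.
\]
The family of such sets $E$ is Borel, because $A$ is. It is invariant under finite changes of $E$, because no $I_n$ belongs to $\U$. By Kolmogorov's zero--one law, it has probability $0$ or $1$ under fair coin tossing. But it contains exactly one of $E$ and $N\setminus E$ for each $E$, so its probability is $\frac12$. This is a contradiction.

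\textbf{Step Three: identification.} Suppose that $\U$ is of right type. By \eqref{eq:AB}, $F^*$ is steep. By Step Two, all steep CDFs lie in $A$, so $G^*$ is flat and $x$ is finite. All flat CDFs have the same $\U$-quantile, and hence lie in $B$. Thus
\[
A=\{H:q_H(\beta)>x\text{ for all }\beta>a\}=\{H:H(x)\le a\}.
\]
Suppose that $\U$ is of left type. Then $G^*$ is steep, so all steep CDFs lie in $B$. Hence $F^*$ is flat, $x$ is finite, and all flat CDFs lie in $A$. Thus
\[
A=\{H:q_H(\beta)\ge x\text{ for some }\beta<a\}=\{H:H(x-)<a\}.
\]
In both cases $A$ is a threshold set.

For the last assertion, let $\U$ be of right type at $\frac12$, and let $A$ be the set of $F$ with $\{\beta:q_F(\beta)>\beta\}\in\U$. The indicator of $A$ satisfies both separability axioms, and \eqref{eq:AB} holds. The CDFs with quantile functions $2\beta-\frac12$ and $\beta$ are steep with $x=\frac12$, and exactly one of them lies in $A$. By the argument of Step Two, $A$ is not Borel.
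\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ordinal}]
The converse is immediate from Theorem~\ref{thm:main}, so assume the four axioms. If $F\geqf G$, then $F\succeq G$: either $F\succ G$, or $G\succeq F$ and then $F=F\vee G\sim G$. Also, $\delta_x\succ\delta_y$ when $x>y$. Otherwise translation invariance and transitivity would give $\delta_0\succeq\delta_{n(x-y)}$ for all $n$, contrary to bracketing for $\delta_0$.

Let $\rho(F)=\inf\{x:\delta_x\succeq F\}$, which is finite by bracketing. Then $\delta_x\succ F$ for $x>\rho(F)$, and $F\succ\delta_x$ for $x<\rho(F)$. Hence $\rho(F)>\rho(G)$ implies $F\succ G$. The two ordinal axioms make $\rho$ translation equivariant and join separable, so $\rho=\rho^h$ by Theorem~\ref{thm:main}.

The last step adapts a counting argument of \citet{cm}. Let $V$ represent $\succeq$, and suppose that $\rho(F)=\rho(G)$ but $F\succ G$. For each $b\in\R$, the interval $(V(G+b),V(F+b))$ is nonempty. These intervals are pairwise disjoint, since $b'>b$ implies $\rho(G+b')>\rho(F+b)$. But $\R$ does not contain uncountably many disjoint nonempty open intervals. So $\rho(F)=\rho(G)$ implies $F\sim G$, and $\rho$ represents $\succeq$.
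\end{proof}

\end{document}
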